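# Spectroscopy of Heavy Mesons to All Orders in $1/m_Q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete large-$m_Q$ expansion of $Q\bar q$ masses for the Fermi–Yang equation with Coulomb, transverse and linear scalar potentials. Earlier work on this equation stopped at a formal second order. Our expansion holds for every spin and parity and for $\alpha_s<3\sqrt3/8$, with a proved remainder at each order. Besides integer powers of $1/m_Q$, it contains fractional powers and logarithms. For the $(0^-,1^-)$ and $(0^+,1^+)$ doublets, a term $m_Q^{-2\gamma}$, with $\gamma=\sqrt{1-(4\alpha_s/3)^2}$, comes before the second order. The first order is obtained in closed form and is positive for every level, which corrects published pseudoscalar shifts. Closed formulas for $\lambda_1$ and $\lambda_2$ follow.

## I. Introduction

A meson that contains one heavy quark has a small parameter, the inverse quark mass $1/m_Q$. Heavy quark effective theory organizes the meson mass in this parameter [1], but it does not fix the coefficients. Potential models with a Dirac light quark do fix them, and such models have been worked out to first order [2,3] and to second order [4].

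Matsuki and Morii [5] started from the Fermi–Yang equation [6] and kept the negative-energy components of the heavy quark. With a Foldy–Wouthuysen–Tani transformation, they expanded the masses through $1/m_Q^2$. Matsuki, Morii and Sudoh later refitted the model [7]. For the related recoil problem in atoms, second-order formulas exact in the coupling have been derived under the assumption of an extended nucleus [8].

The expansion of Ref. [5] is formal, and it meets two difficulties. First, the lowest light-quark densities are infinite at the origin, so the contact term $\Delta V$ of the second-order Hamiltonian has an infinite expectation value. Second, equations of this type have singular points at finite separation [9,10]. To our knowledge, it has not been established which terms of the expansion are correct or what follows them.

In this paper we settle both questions for the Hamiltonian of Ref. [5]. We reduce it exactly to a Dirac equation with an additional matrix potential, and then match the solutions at distances of order $1/m_Q$ to those at hadronic distances. The fractional power that results is analogous to the known $R^{2\gamma}$ dependence of atomic levels on the nuclear radius [11]. The matching uses the classical Poincaré–Dulac normal form [12].

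Sect. II gives the reduced equation and Sect. III the expansion. Sects. IV and V discuss its consequences and limits. The proofs are in the Appendices.

## II. Hamiltonian

In the rest frame of the meson, the Hamiltonian of Ref. [5] is

$$H=(\vec\alpha_q-\vec\alpha_Q)\cdot\vec p+\beta_qm_q+\beta_Qm_Q+\beta_q\beta_QS+(1-B)V,\tag{1}$$

$$B=\tfrac12\left[\vec\alpha_q\cdot\vec\alpha_Q+(\vec\alpha_q\cdot\vec n)(\vec\alpha_Q\cdot\vec n)\right],\qquad S=\frac r{a^2}+b,\qquad V=-\frac gr,$$

where $\vec n=\vec r/r$ and $g=4\alpha_s/3$. We assume $0<g<\sqrt3/2$.

Fix the total angular momentum $j$ and the parity $-\eta(-1)^j$, where $\eta=\pm1$. For a meson mass $E$, put

$$\epsilon=1/m_Q,\qquad \lambda=E-m_Q,\qquad \nu=\sqrt{j(j+1)},\qquad \Sigma=\eta(m_q+S).$$

There are eight radial functions, four of which can be eliminated algebraically. We write the other four as $Y=(F,G)$, with $F=(f,w)$ and $G=(h,e)$. For $j=0$ only $f$ and $h$ occur. Appendix A shows that $H\psi=E\psi$ becomes, without approximation,

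$$(H_0+W-\lambda)Y=0,\qquad W=\frac\epsilon2\,L^T(1+\epsilon d)^{-1}L,\tag{2}$$

where

$$H_0=\begin{pmatrix}V+\Sigma&-\partial_r+K/r\\ \partial_r+K/r&V-\Sigma\end{pmatrix},\qquad K=\begin{pmatrix}-1&\nu\\ \nu&0\end{pmatrix},$$

$$L=\begin{pmatrix}\Sigma-V-\lambda&0&0&0\\0&\Sigma-\lambda&0&0\\0&2\nu/r&V-\Sigma-\lambda&0\\2\nu/r&0&0&-\Sigma-\lambda\end{pmatrix},$$

$$d={\rm diag}\,(\lambda+V-\eta S,\ \ \lambda-\eta S,\ \ \lambda-V+\eta S,\ \ \lambda+\eta S).$$

All dependence on $m_Q$ is now in $W$, which contains no derivatives.

The matrix $W$ has poles near $r=g/m_Q$ and $r=a^2m_Q$. For ${\rm Im}\,E>0$, the first lies below the real axis and the others lie above it. We therefore solve Eq. (2) on the following path. It starts at $r=0$, passes above $g\epsilon$ on a semicircle of radius $g\epsilon/2$, and follows the real axis to a large fixed $\rho_0$. It then turns along an arc and ends on the ray $r=\rho e^{-i\pi/8}$, $\rho\ge\rho_0$.

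We call a solution *regular* if $\int_0|Y|^2dr/r<\infty$. This is the usual condition of finite Coulomb energy. A *level* is a value of $E$ for which a nonzero regular solution is square integrable on the ray.

For ${\rm Im}\,E>0$, no pole lies between the path and the real axis. Also, the leading matrix of the system at infinity has eigenvalues $\pm r/2a^2$, so the same solutions decay on all rays with $|\arg r|<\pi/4$ [13]. Our problem is thus the analytic continuation of the ordinary one, and the levels are the poles of the continued radial Green function.

## III. Perturbation

### A. Zero-th order

The eigenvalues of $K$ are $\kappa=j$ and $\kappa=-(j+1)$, of which only the second occurs for $j=0$. So $H_0$ splits into Dirac equations, which we call channels and label by $\mu=|\kappa|$. Let $t$ be a unit eigenvector of $K$. An eigenfunction is $Y_0=(ut,vt)$, where

$$u'=-\frac\kappa ru+(E_0+\Sigma-V)v,\qquad v'=\frac\kappa rv+(V+\Sigma-E_0)u,\qquad\int_0^\infty(u^2+v^2)\,dr=1.\tag{3}$$

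In the notation of Ref. [5], $(\kappa,u,v)$ is $(k,u_k,v_k)$ for $\eta=1$ and $(-k,v_k,-u_k)$ for $\eta=-1$. Define

$$\gamma_\mu=\sqrt{\mu^2-g^2},\qquad\gamma=\gamma_1,\qquad A^2=\lim_{r\to0}r^{-2\gamma_{|k|}}(u^2+v^2).$$

The difference $\mu-\gamma_\mu$ lies in $(0,\frac12)$ and decreases with $\mu$. Hence

$$2\gamma_\mu\ \text{ and }\ \gamma_{j+1}\pm\gamma_j\ \text{ are not integers},\qquad\gamma_{j+1}>\gamma_j+1.\tag{4}$$

### B. Form of the expansion

**Theorem.** Let $E_0$ be an eigenvalue of $H_0$ that belongs to one channel $k$ only. For large $m_Q$, there is exactly one level with $E-m_Q$ in a fixed small disc around $E_0$. It has the following properties.

(a) There is an asymptotic expansion

$$E-m_Q\sim\sum c_{nll'p}\;\epsilon^{\,n+l\gamma_j+l'\gamma_{j+1}}(\log\epsilon)^p.\tag{5}$$

The indices are non-negative integers, with $l+l'$ even, $p\le n$, and $l=0$ if $j=0$. For every $N$, the terms with exponent at most $N$ leave an error $o(\epsilon^N)$.

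(b) The terms with $l=l'=0$ form a power series $\sum E_n\epsilon^n$ with real coefficients, given by Eqs. (7) and (10) below. This series alone gives $E-m_Q$ up to an error $o(\epsilon^{2|k|-1})$.

(c) For $|k|=1$,

$$E=m_Q+E_0+\frac{E_1}{m_Q}+\frac{C_jA^2}{m_Q^{2\gamma}}+\frac{E_2}{m_Q^2}+O\!\left(\frac{\log m_Q}{m_Q^{1+2\gamma}}\right).\tag{6}$$

The constants $C_0$ and $C_1$ depend only on $g$ and have the properties given in Sect. III D.

### C. 1st order

From here on, $L$ and $d$ without an argument are taken at $\lambda=E_0$. The first-order coefficient is a sum of squares:

$$E_1=\frac12\int_0^\infty|LY_0|^2\,dr>0.\tag{7}$$

It is strictly positive because the first two rows of $LY_0=0$ would force $u\equiv0$. Appendix D reduces it to

$$2E_1=\int_0^\infty\left\{(\Sigma-E_0)^2u^2+(\Sigma+E_0)^2v^2+\frac{\kappa}{2\kappa+1}\,\frac{g^2(3u^2-v^2)+2g(2\kappa+3)uv}{r^2}\right\}dr.\tag{8}$$

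No sum over intermediate states is needed.

### D. Order $2\gamma$

The constants $C_j$ are connection coefficients of a differential equation, Eq. (B2), that contains only $g$ and $j$. They are therefore the same for both parities, all radial excitations and all light flavors.

They are real-analytic in $g$ and satisfy ${\rm Im}\,C_0<0$ and ${\rm Im}\,C_1\le0$. At weak coupling, each with a relative error $O(g^2)$,

$${\rm Re}\,C_0\simeq\tfrac12g^{2\gamma-1},\qquad{\rm Re}\,C_1\simeq-\tfrac53g^{2\gamma-1},\qquad{\rm Im}\,C_0\simeq-\tfrac\pi2g^{2\gamma+1}.\tag{9}$$

Thus $C_0$ never vanishes, and ${\rm Re}\,C_j$ can vanish only at isolated values of $g$. Since $1<2\gamma<2$, this term is larger than the second order for large $m_Q$.

### E. 2nd and higher orders

Insert $\lambda=\sum E_n\epsilon^n$ and write $W-(\lambda-E_0)=\sum_{n\ge1}\epsilon^nW_n$. Then

$$(H_0-E_0)Y_n=-\sum_{i=1}^nW_iY_{n-i},\qquad\sum_{i=1}^n{\rm f.p.}\!\int_0^\infty Y_0^TW_iY_{n-i}\,dr=0.\tag{10}$$

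Here f.p. is Hadamard's finite part at $r=0$. The function $Y_n$ decays at infinity, and near the origin it contains only terms $r^{\gamma_\mu+i}(\log r)^p$ with integer $i$. These conditions fix it up to a multiple of $Y_0$.

Since $W_n$ is $-E_n$ plus terms that involve only lower coefficients, Eq. (10) determines every $E_n$. In particular,

$$E_2={\rm f.p.}\!\int_0^\infty\left\{\tfrac12(LY_0)^T(LY_1-dLY_0)-E_1Y_0^T(LY_0+Y_1)\right\}dr.\tag{11}$$

For $|k|\ge2$ this integral converges. For $|k|=1$ the finite part subtracts a single term, proportional to $r^{2\gamma-3}$.

## IV. Analysis of the Spectrum

i) The fitted couplings are $\alpha_s=0.3998$ and $0.2834$ in Ref. [5], and $0.261$ and $0.393$ in Ref. [7]. All lie in our range. The first two give $2\gamma=1.69$ and $1.85$.

For the $(0^-,1^-)$ and $(0^+,1^+)$ doublets, a second-order formula needs the additional term in Eq. (6). For the $(1^+,2^+)$, $(1^-,2^-)$ and higher doublets, ordinary perturbation theory is correct at least through third order.

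ii) The four first-order tables of Ref. [5] list a negative total shift for the $0^-$ ground state. So do the $B$ and $B_s$ tables of Ref. [7]. By Eq. (7), these entries cannot be the first-order coefficient of Eq. (1). In Ref. [5] the sum over intermediate states was restricted to nodeless states, and the omitted terms are all non-negative.

The discrepancy can be bounded by hand. For $j=0$ and $\eta=1$, put $P=m_q+S-V$. Then

$$2E_1=\int\left[(P-E_0)^2u^2+(P+E_0)^2v^2\right]dr,\qquad P\ge m_q+b+2\sqrt g/a.$$

The first-order parameters of Ref. [5] give $P\ge0.644$ GeV. With its values $E_0=0.412$ GeV and $m_c=1.457$ GeV, we obtain $E_1/m_c\ge18$ MeV for the $D$ meson. The tabulated shift is $-2$ MeV.

iii) For the ground doublet, $E_0=\bar\Lambda$, and the parameters $\lambda_1,\lambda_2$ are defined by $2E_1(0^-)=-\lambda_1-3\lambda_2$ and $2E_1(1^-)=-\lambda_1+\lambda_2$. Put $I_{uv}=\int u_{-1}v_{-1}\,dr/r^2$, and define $I_{uu}$ and $I_{vv}$ likewise. Eq. (8) gives

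$$\lambda_1=-\left\langle(m_q+S-\beta_q\bar\Lambda)^2\right\rangle+2gI_{uv}-\tfrac12g^2(I_{uu}+I_{vv}),$$

$$\lambda_2=-\tfrac43gI_{uv}-\tfrac56g^2I_{uu}+\tfrac12g^2I_{vv}.$$

Eq. (7) implies $-\lambda_1>3\lambda_2$. This is the model's counterpart of the known inequality $\mu_\pi^2\ge\mu_G^2$ [14].

iv) The scaled hyperfine splitting of the ground doublet is

$$m_Q\,{\rm Re}\left[E(1^-)-E(0^-)\right]=2\lambda_2+{\rm Re}(C_1-C_0)\,A^2m_Q^{1-2\gamma}+O(1/m_Q).$$

At weak coupling, ${\rm Re}(C_1-C_0)\simeq-\frac{13}6g^{2\gamma-1}$. The first-order equality between the scaled $D$ and $B$ splittings is therefore broken by a power that falls more slowly than $1/m_Q$.

v) For large $m_Q$, every $j=0$ level is a resonance of width

$$\Gamma=-2\,{\rm Im}\,C_0\;A^2m_Q^{-2\gamma}\left[1+O(\epsilon\log\epsilon)\right].$$

At weak coupling this is approximately $\pi gA^2(g/m_Q)^{2\gamma}$. The width comes from the pole of $W$ near $r=g/m_Q$. It is a property of Eq. (1) and does not describe a physical decay.

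## V. Comments and Discussions

We have replaced the formal second-order expansion of the Fermi–Yang masses by a proved expansion to all orders. It contains two kinds of terms.

The coefficients $E_n$ do not depend on what happens at $r\sim1/m_Q$. Suppose that the equation is altered there, for example to remove the pole. Suppose also that the admissible solutions remain holomorphic in $(\epsilon,\lambda)$ and that none of them decays in the limit $\epsilon=0$ at fixed $m_Qr$. Then the matching in Appendix C is unchanged, except for the matrix $R$.

The constants $C_j$ do depend on that region. A phenomenological fit through second order could therefore use Eq. (6) with $C_0$ and $C_1$ as two additional parameters.

These are results about the model, not about QCD. In particular, iterating the transverse interaction, as Eq. (1) does, has long been known to produce terms that are absent in field theory [15]. The $g^2$ terms in $\lambda_2$ are of this kind.

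The expansion is asymptotic. We have not shown that it converges, and we have not bounded its error at the physical charm mass. We have no closed form for $C_j$ at finite $g$, and we have not refitted the spectrum.

## Appendix A: Radial Equation

Write $\vec\alpha=\rho^x\vec\sigma$ and $\beta=\rho^z$ for each quark. The operators $\hat\eta=\beta_q\beta_Q$ and $\tau=\rho_q^x\rho_Q^x$ commute. In their joint eigenbasis, $\rho_q^x$ flips $\hat\eta$ and $\beta_Q$ flips $\tau$, both with coefficient 1. Then

$$H=\rho_q^x(\vec\sigma_q-\tau\vec\sigma_Q)\cdot\vec p+\beta_Q(m_Q+\hat\eta m_q)+\hat\eta S+(1-B)V.$$

Write a spin state as $(\phi+\vec A\cdot\vec\sigma_q)|0\rangle$, where $|0\rangle$ is the singlet. The operator $(\vec\sigma_q-\vec\sigma_Q)\cdot\vec p$ sends $(\phi,\vec A)$ to $-2i(\nabla\cdot\vec A,\nabla\phi)$. The operator $(\vec\sigma_q+\vec\sigma_Q)\cdot\vec p$ sends it to $(0,2\nabla\times\vec A)$. The value of $B$ is $-2\tau$ on the singlet, $0$ for $\vec A\parallel\vec n$, and $\tau$ for $\vec A\perp\vec n$.

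Put $\vec Y^{\rm L}=\vec nY_j^m$, $\vec Y^{\rm E}=r\nabla Y_j^m/\nu$ and $\vec Y^{\rm M}=-\vec n\times\vec Y^{\rm E}$. A state of given $j$ and parity has the following components $r(\phi,\vec A)$.

| | $\tau=1$ | $\tau=-1$ |
|---|---|---|
| $\hat\eta=\eta$ | $(ifY_j^m,\ \hat w\vec Y^{\rm M})$ | $(i\hat fY_j^m,\ w\vec Y^{\rm M})$ |
| $\hat\eta=-\eta$ | $(0,\ h\vec Y^{\rm L}+\hat e\vec Y^{\rm E})$ | $(0,\ \hat h\vec Y^{\rm L}+e\vec Y^{\rm E})$ |

With $M_\pm=m_Q\pm\eta m_q$, the radial equations are

$$\begin{aligned}
Ef&=(3V+\eta S)f+M_+\hat f-2(h'+h/r-\nu\hat e/r),&E\hat f&=(-V+\eta S)\hat f+M_+f,\\
Ew&=(2V+\eta S)w+M_+\hat w-2(e'-\nu\hat h/r),&E\hat w&=\eta S\hat w+M_+w,\\
Eh&=(V-\eta S)h+M_-\hat h+2(f'-f/r),&E\hat h&=(V-\eta S)\hat h+M_-h+2\nu w/r,\\
Ee&=(2V-\eta S)e+M_-\hat e+2w',&E\hat e&=-\eta S\hat e+M_-e+2\nu f/r.
\end{aligned}$$

The diagonal entries of $m_Q+d(\lambda)+L(\lambda)$ are $(M_+,M_+,M_-,M_-)$. So the right column says $\hat Y=Y+(m_Q+d)^{-1}LY$. Inserting this in the left column and dividing by 2 gives Eq. (2).

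## Appendix B: Solutions at Short and Long Distances

Throughout, $\lambda$ lies in a fixed bounded set and $\epsilon$ is small.

### 1. A basic estimate

**Lemma 1.** Consider $dY/ds=\mathcal AY$ for $s\ge s_0$, where $\mathcal A$ is holomorphic in some parameters and locally bounded uniformly in them. Suppose that, for a fixed $\varphi$ and $c>0$, every solution obeys

$$\frac d{ds}{\rm Re}\left(e^{i\varphi}F^\dagger G\right)\ge c|Y|^2.$$

Then, for $\Xi\in L^2$, the equation $dY/ds=\mathcal AY+\Xi$ has exactly one $L^2$ solution with prescribed $F(s_0)$. It satisfies

$$\|Y\|+|G(s_0)|\le{\rm const}\,\big(|F(s_0)|+\|\Xi\|\big).\tag{B1}$$

For $\Xi=0$ it is holomorphic in the parameters.

*Proof.* Take either an $L^2$ solution or a solution on $[s_0,s_1]$ with $F(s_1)=0$, where $s_1\ge s_0+1$. In the first case, $F^\dagger G\to0$ along a sequence. In both cases, integration gives

$$c\|Y\|^2\le|F(s_0)||G(s_0)|+2\|\Xi\|\|Y\|.$$

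The equation on $[s_0,s_0+1]$ also gives $|Y(s_0)|\le{\rm const}\,(\|Y\|+\|\Xi\|)$. Together these imply Eq. (B1), and hence uniqueness.

The problem on $[s_0,s_1]$ is finite-dimensional, so uniqueness implies solvability, with holomorphic dependence on the parameters. Let $s_1\to\infty$, using Eq. (B1) and Montel's theorem. ∎

### 2. Long distances

On the ray, put $z=\epsilon r/a^2$, so that $|1\pm z|\ge{\rm const}\,(1+|z|)$. For $\eta=1$, Eq. (2) reads, uniformly in $\epsilon\ge0$,

$$F'=\frac r{2a^2}\zeta_+G+O(|Y|),\qquad G'=\frac r{2a^2}\zeta_-F+O(|Y|),\qquad\zeta_\pm=1+\frac1{1\pm z}.$$

The case $\eta=-1$ takes the same form after $(F,G)\to(G,-F)$. With $\varphi=\pi/4-1/40$,

$$\frac d{d\rho}{\rm Re}\left(e^{i\varphi}F^\dagger G\right)=\frac\rho{2a^2}\left[{\rm Re}(e^{-i/40}\zeta_-)|F|^2+{\rm Im}(e^{i/40}\zeta_+)|G|^2\right]+O(|Y|^2).$$

The point $\zeta_-$ lies on a circle of radius $1/(2\sin\frac\pi8)$ whose center has real part $3/2$. Hence ${\rm Re}\,\zeta_->0.19$, and $|\zeta_-|<4$. Also ${\rm Re}\,\zeta_+\ge1$ and ${\rm Im}\,\zeta_+\ge0$. Both coefficients in the bracket are therefore bounded below by a positive constant. For large $\rho_0$, Lemma 1 applies to $e^{p\rho}Y$ for all $0\le p\le1$.

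Now expand the coefficient matrix in $\epsilon$. The coefficients grow polynomially in $\rho$, and the remainder of order $N$ is $O(\epsilon^N\rho^{N+1})$. Solve order by order with Lemma 1, lowering $p$ slightly at each step to absorb the polynomial factors. Then apply Eq. (B1) to the remainder.

It follows that the decaying solutions have a basis that is holomorphic in $\lambda$ and has an asymptotic power series in $\epsilon$, uniformly in $\lambda$. This remains true after continuation to any fixed $r>0$. At $\epsilon=0$ we choose one basis solution in each channel.

### 3. Short distances

Put $x=r/\epsilon$. At fixed $x$, the coefficients of Eq. (2) are holomorphic in $(\epsilon,\lambda)$. Let $\xi=x/g$, $\chi=\xi/(1+\xi)$ and $\tilde G=gG=(\tilde h,\tilde e)$, and let a dot denote $\xi\,d/d\xi$. At $\epsilon=0$ the equation becomes

$$\dot F=-K_\chi F+{\rm diag}\big(\tfrac{1+\chi}2,1\big)\tilde G,\qquad\dot{\tilde G}=K_\chi^T\tilde G+{\rm diag}(U_1,U_2)F,\tag{B2}$$

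$$K_\chi=\begin{pmatrix}-1&\nu\chi\\ \nu&0\end{pmatrix},\qquad U_1=\frac{2\nu^2}\xi-g^2+\frac{g^2}{2(\xi-1)},\qquad U_2=2\nu^2(1-\chi)-g^2.$$

For real $\xi\ne1$ it implies

$$(F^\dagger\tilde G)^{\displaystyle\cdot}=U_1|f|^2+U_2|w|^2+\tfrac{1+\chi}2|\tilde h|^2+|\tilde e|^2.\tag{B3}$$

Let $j\ge1$. For small $\xi$ the right side is positive definite. A small complex $\epsilon$ multiplies $2\nu^2/\xi$ by $1+O(\epsilon)$ and changes the other coefficients there by $O(\epsilon)$. So Lemma 1 applies with $s=-\log\xi$ and $\varphi=\pi$. The regular solutions form a two-dimensional space that is holomorphic in $(\epsilon,\lambda)$ and in $g^2$.

For $j=0$, the origin is a regular singular point with exponents $\pm\sqrt{1-3g^2/4}$. The regular solution is the Frobenius solution with the positive exponent, and it is also holomorphic in the parameters.

At $\xi=1$ the residue of the system is nilpotent. The components $f,w,e$ are continuous there, while $\tilde h$ contains the term $\frac12g^2f(1)\log(\xi-1)$. If $f(1)=0$, the solution is holomorphic at $\xi=1$.

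By Eq. (B3), ${\rm Im}\,F^\dagger G$ is constant on each side of $\xi=1$. For a regular solution it vanishes on the left. Passing above $\xi=1$ gives

$$\mathrm{Im}\,F^\dagger G=-\frac{\pi g}2\,|f(1)|^2\qquad(\xi>1).\tag{B4}$$

**Lemma 2.** No nonzero regular solution of Eq. (B2) tends to zero as $\xi\to\infty$. For $j=0$, every nonzero regular solution has $f(1)\ne0$.

*Proof.* By Eq. (B4), a regular solution that decays has $f(1)=0$. So assume $f(1)=0$.

For $\xi<1$ put $\omega=1/(1-\xi)$ and $n=-(\omega-1)/4$. For $\xi>1$ put $n=0$. On $\xi<1$ we have

$$-n^2-\dot n\ge\tfrac3{16}\omega(\omega-1).$$

Let $j\ge1$, and define

$$N=K+{\rm diag}(n,0),\qquad\Phi={\rm Re}\,F^\dagger\tilde G-F^\dagger NF.$$

The function $\Phi$ is continuous at $\xi=1$, and it tends to zero along a sequence $\xi\to0$. With $q=\dot F+K_\chi F$, the last two terms of Eq. (B3) are at least $|q|^2$. Completing the square gives

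$$\dot\Phi\ge|q-NF|^2+F^\dagger\mathcal MF,\qquad\mathcal M=NK_\chi+K_\chi^TN-N^2-\dot N+{\rm diag}(U_1,U_2).$$

The entries of $\mathcal M$ are

$$\mathcal M_{11}=1+\nu^2-n^2-\dot n+U_1,\qquad\mathcal M_{12}=-\nu[\chi+n(1-\chi)],\qquad\mathcal M_{22}=\nu^2-g^2.$$

Since $\nu^2\ge2$ and $g^2<3/4$, we have $\nu^2/\mathcal M_{22}\le8/5$.

For $\xi>1$, this gives $\mathcal M_{11}\ge9/4>8/5\ge\mathcal M_{12}^2/\mathcal M_{22}$.

For $\xi<1$, we have $\mathcal M_{12}=-\nu\chi(1-\omega/4)$ and $\chi^2\le\xi/4$. Hence

$$\mathcal M_{11}-\frac{\mathcal M_{12}^2}{\mathcal M_{22}}\ge\frac{25}4-\frac{3\omega}8+\frac3{16}\omega(\omega-1)-\frac25-\frac{\omega(\omega-1)}{40}=\frac{13\omega^2-43\omega+468}{80}>0.$$

So $\mathcal M$ is positive definite and $\Phi$ increases strictly from zero. It cannot tend to zero at infinity. At $g=0$ there is no pole, and the same argument works with $n\equiv0$.

Let $j=0$. On $\xi<1$ we have $2/(1+\chi)\ge4/3$. Take $\Phi={\rm Re}\,\bar f\tilde h-\frac43(n-1)|f|^2$. The same completion of the square gives

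$$\dot\Phi\ge\left[\tfrac43(1-n^2-\dot n)-g^2(1+\tfrac\omega2)\right]|f|^2\ge\left(\tfrac14\omega^2-\tfrac58\omega+\tfrac7{12}\right)|f|^2.$$

The quadratic is positive. But $\Phi$ vanishes at $\xi=0$, and it vanishes at $\xi=1$ if $f(1)=0$. This is a contradiction. ∎

## Appendix C: Derivation of Perturbation

### 1. Intermediate distances

Put $y=\epsilon/r$. Both $rL(\lambda)$ and $rd(\lambda)$ are polynomials in $r$, and

$$rW=\tfrac12y\,(rL)^T(1+y\,rd)^{-1}(rL).$$

So Eq. (2) reads $r\,dY/dr=\mathcal A(r,y)Y$, with $\mathcal A$ holomorphic near $r=y=0$. The matrix

$$\mathcal A(0,0)=\begin{pmatrix}-K&g\\-g&K\end{pmatrix}$$

has eigenvalues $\pm\gamma_\mu$. Define $[Y_a,Y_b]=G_a\cdot F_b-F_a\cdot G_b$, which is constant for two solutions. Choose real eigenvectors $\vartheta_\mu^\pm$ with $|\vartheta_\mu^+|=1$ and $[\vartheta_\mu^+,\vartheta_\mu^-]=-1$. In this basis, write $\mathcal A=\Lambda_0+\mathcal A_1$, with $\Lambda_0$ diagonal and $\mathcal A_1(0,0)=0$.

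We claim that, for $|r|,|y|\le\delta$ with $\delta$ small and fixed, the general solution is

$$Y=T(r,y)\,r^{\Lambda(\epsilon)}c.\tag{C1}$$

Here $T=1+T_1$ is holomorphic and invertible, $\Lambda=\Lambda_0+\Lambda_1(ry)$ is holomorphic and diagonal, and $T_1$ and $\Lambda_1$ vanish at the origin. Eq. (C1) requires

$$(r\partial_r-y\partial_y)T_1-\Lambda_0T_1+T_1\Lambda_0+\Lambda_1=\mathcal A_1+\mathcal A_1T_1-T_1\Lambda_1.$$

The operator acting on $T_1$ multiplies the $(\alpha,\beta)$ entry of the coefficient of $r^iy^l$ by $i-l-(\Lambda_0)_\alpha+(\Lambda_0)_\beta$. By Eq. (4), this factor vanishes only for $i=l$ and $\alpha=\beta$, and otherwise it is bounded away from zero.

Assign the terms with vanishing factor to $\Lambda_1$ and all others to $T_1$. Use the Banach algebra of power series with norm $\sum|c_{il}|\delta^{i+l}$. There $\|\mathcal A_1\|=O(\delta)$, so the resulting fixed-point equation is a contraction for small $\delta$. This proves Eq. (C1), with holomorphic dependence on $\lambda$.

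Setting $y=0$ gives the Frobenius solutions of $H_0-\lambda$ at the origin. Setting $r=0$ in $T$ gives those of Eq. (B2) at infinity,

$$\phi_\mu^\pm=x^{\pm\gamma_\mu}\left[\vartheta_\mu^\pm+O(1/x)\right].$$

### 2. Matching

Split $c=(c_+,c_-)$ and $\Lambda=(\Lambda_+,\Lambda_-)$ according to the sign of the exponent.

Evaluate the regular solutions at $r=\epsilon/\delta$. Their coefficients $c_\pm$ are the columns of $\epsilon^{-\Lambda_\pm}P_\pm$, where $P_\pm(\epsilon,\lambda)$ is holomorphic at $\epsilon=0$. By Lemma 2, $P_+$ is invertible at $\epsilon=0$. Regularity is therefore equivalent to

$$c_-=Xc_+,\qquad X=\epsilon^{-\Lambda_-}R\,\epsilon^{\Lambda_+},\qquad R=P_-P_+^{-1}.$$

The entries of $X$ have the form

$$X_{\mu\mu'}=\epsilon^{\gamma_\mu+\gamma_{\mu'}}R_{\mu\mu'}(\epsilon,\lambda)\exp\left[\epsilon\,\ell_{\mu\mu'}(\epsilon,\lambda)\log\epsilon\right],\tag{C2}$$

with $\ell_{\mu\mu'}$ holomorphic. The matrix $R^0=R|_{\epsilon=0}$ is determined by Eq. (B2), so it depends only on $g$ and $j$. It is real-analytic in $g$.

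Next, evaluate the decaying solutions at $r=\delta$. Their coefficients $c_\pm$ are the columns of matrices $O_\pm(\epsilon,\lambda)$. By Appendix B 2, these have asymptotic power series in $\epsilon$ and are diagonal at $\epsilon=0$. The levels are exactly the zeros of

$$\mathcal D=\det(O_--XO_+).$$

At $\epsilon=0$, let $Y$ be the decaying solution in the channel $\mu=|k|$, and choose the sign of $Y_0$ so that $Y_0\simeq Ar^{\gamma_\mu}\vartheta_\mu^+$. Integrating $[Y_0,Y]'=(\lambda-E_0)Y_0^TY$ gives

$$(\lambda-E_0)\int_0^\infty Y_0^TY\,dr=A\,O_{-,\mu\mu}.$$

At $\lambda=E_0$ we have $Y=(O_{+,\mu\mu}/A)Y_0$. Hence

$$\partial_\lambda O_{-,\mu\mu}=O_{+,\mu\mu}/A^2\ne0\qquad(\epsilon=0,\ \lambda=E_0).\tag{C3}$$

The other diagonal entry of $O_-$ is nonzero by hypothesis. So $E_0$ is a simple zero of $\mathcal D$ at $\epsilon=0$.

By Rouché's theorem, there is exactly one nearby zero for small $\epsilon$. It equals $\frac1{2\pi i}\oint\lambda\,\partial_\lambda\mathcal D/\mathcal D\,d\lambda$, taken on a small circle around $E_0$. By Eq. (C2), $\mathcal D$ has an expansion of the form (5), uniformly near this circle. This form is preserved under products, reciprocals of nonvanishing functions, and $\partial_\lambda$. This proves part (a).

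### 3. Integer powers

The terms with $l=l'=0$ are obtained by setting $X=0$. They form the power series $\sum E_n\epsilon^n$ of the zero $\lambda_*$ of $\det O_-$.

The corresponding decaying solution has $c_-=0$. It has an expansion $\sum\epsilon^nY_n$ that obeys the first equation in (10). By Eq. (C1), $Y_n$ has the behavior at the origin stated in Sect. III E.

In the sector $-\pi/8\le\arg r\le0$, the solutions of $(H_0-E_0)Y=0$ behave as $\exp[\pm(r^2/2a^2+(m_q+b)r)]$ times powers [13]. By variation of constants, each $Y_n$ decays in this whole sector. We may therefore work on the real axis.

Multiply the equation for $Y_n$ by $Y_0^T$ and integrate from $r$ to infinity. The left side becomes $-[Y_0,Y_n](r)$. This is a series in the functions $r^{\gamma_\mu+\gamma_{\mu'}+i}(\log r)^p$. By Eq. (4), no exponent is zero, so its finite part vanishes. This proves the second equation in (10). The recursion is real, so the $E_n$ are real.

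With $W_1=\frac12L^TL-E_1$ and $W_2=-\frac12L^TdL-\frac12E_1(L+L^T)-E_2$, we obtain Eqs. (7) and (11). The integral in Eq. (7) converges because $2\gamma>1$.

### 4. Fractional powers

Let $\mu=|k|$. For $j\ge1$, eliminate the other channel from $\mathcal D=0$ by taking a Schur complement. Let $\Delta(\epsilon,\lambda)$ be that complement at $X=0$, so that $\Delta(\epsilon,\lambda_*)=0$.

The off-diagonal entries of $O_\pm$ are $O(\epsilon)$. By Eqs. (4) and (C2), those of $XO_+$ are $O(\epsilon^{1+2\gamma_j})$. The level condition therefore becomes

$$\Delta=X_{\mu\mu}O_{+,\mu\mu}+O(\epsilon^{2+2\gamma_j}).$$

For $j=0$, $\Delta=O_-$ and the error term is absent. Eq. (C3) now gives

$$\lambda-\lambda_*=A^2R^0_{\mu\mu}\,\epsilon^{2\gamma_\mu}+O(\epsilon^{1+2\gamma_\mu}\log\epsilon)+O(\epsilon^{2+2\gamma_j}).$$

All exponents on the right exceed $2|k|-1$, which completes part (b). For $\mu=1$ we obtain Eq. (6), with $C_j=R^0_{11}$.

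Thus $C_j$ is defined by the regular solution of Eq. (B2) that has the form

$$Y=\phi_1^++C_j\,\phi_1^-+R^0_{21}\,\phi_2^-,$$

where the last term is absent for $j=0$. By Eq. (4), the only nonzero brackets among the $\phi$'s are $[\phi_\mu^+,\phi_\mu^-]=-1$ and its transpose. Since the $\phi$'s are real, ${\rm Im}\,F^\dagger G={\rm Im}\,C_j$. Eq. (B4) gives

$${\rm Im}\,C_j=-\frac{\pi g}2\,|f(\xi=1)|^2\le0.$$

By Lemma 2, the inequality is strict for $j=0$.

### 5. Weak coupling

Use the variables $(F,\tilde G)$ for $j=1$ and $(f,h/g)$ for $j=0$. In these variables, Eq. (B2) and its regular solutions are holomorphic in $g^2$ near zero. No regular solution decays at $g=0$. This follows from Lemma 2 for $j=1$, and from the explicit solution below for $j=0$.

Repeat the contraction argument of Appendix C 1 at $\xi=\infty$, now retaining in the normal form the terms that are resonant at $g=0$. The transformation is then holomorphic in $g^2$, and the normal form is triangular.

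For the solution that defines $C_j$, the amplitudes of $\vartheta_1^\pm$ can be taken to obey $Z_+=\xi^\gamma$ and $\dot Z_-=-\gamma Z_-+\beta\xi^{\gamma-2}$. Hence

$$Z_-=\beta\,\frac{\xi^{\gamma-2}-\xi^{-\gamma}}{2\gamma-2}+c\,\xi^{-\gamma},\qquad C_j=g^{2\gamma}\left(\frac\beta{2-2\gamma}+c\right).\tag{C4}$$

Here $\beta$ is real. With our normalization of $\vartheta_1^\pm$, both $\beta/g$ and $c/g$ are holomorphic in $g^2$. To leading order, $\beta$ is the coefficient of $\xi^{-1}\log\xi\;\vartheta_1^-$ in the limiting solution.

For $j=0$ the limiting solution is

$$f=\xi,\qquad\frac hg=-\frac\xi2+\frac12+\frac{\log(\xi-1)-i\pi}{2\xi}.$$

Also $\vartheta_1^-\to(0,1)$. So $\beta=g/2+O(g^3)$ and ${\rm Im}\,c=-\pi g/2+O(g^3)$.

For $j=1$ and $g=0$, write the matrix of Eq. (B2) as $\mathcal B_0+\mathcal B_1/\xi+\mathcal B_2/\xi^2+\cdots$. On $Y=(f,w,\tilde h,\tilde e)$ these act as

$$\mathcal B_0Y=(\tilde G-KF,\ K\tilde G),\qquad\mathcal B_1Y=(\sqrt2w-\tfrac12\tilde h,\ 0,\ 4f,\ 4w-\sqrt2\tilde h),$$

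$$\mathcal B_2Y=(\tfrac12\tilde h-\sqrt2w,\ 0,\ 0,\ \sqrt2\tilde h-4w).$$

The solution begins with $\xi y_0+y_1$, where

$$y_0=(1,\sqrt2,2,2\sqrt2),\qquad y_1=(-3,-2\sqrt2,-2,-3\sqrt2).$$

The source at order $1/\xi$ is

$$\Xi=\mathcal B_1y_1+\mathcal B_2y_0=(-4,0,-12,-8\sqrt2),$$

and $[y_0,\Xi]=20$ in these variables. The bracket with $y_0$ annihilates the range of $1+\mathcal B_0$, so it isolates the logarithmic term.

In these variables $\vartheta_1^+\simeq gy_0/\sqrt{12}$, and the original bracket is $1/g$ times the present one. Hence

$$\beta=-\frac1g\cdot\frac{g^2}{12}\cdot20+O(g^3)=-\frac{5g}3+O(g^3).$$

Since $2-2\gamma=g^2+O(g^4)$, Eq. (C4) gives Eq. (9). This completes the proof of the Theorem. ∎

## Appendix D: Matrix Elements

The eigenvector $t$ of $K$ satisfies $t_1^2=\kappa/(2\kappa+1)$ and $t_1t_2=\nu/(2\kappa+1)$, where $\nu^2=\kappa(\kappa+1)$. Therefore

$$\begin{aligned}|LY_0|^2={}&(\Sigma-E_0)^2u^2+(\Sigma+E_0)^2v^2+\frac{4\nu^2u^2}{r^2}+\frac{4\nu^2}{2\kappa+1}(V-2\Sigma-2E_0)\frac{uv}r\\&+\frac\kappa{2\kappa+1}\left\{V^2(u^2+v^2)-2V\left[(\Sigma-E_0)u^2+(\Sigma+E_0)v^2\right]\right\}.\end{aligned}$$

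Integrate $(u^2/r)'$ and $(uv/r)'$ using Eq. (3). The boundary terms vanish because $2\gamma>1$. This gives two virial relations of the kind used in Ref. [16]:

$$2\int(E_0+\Sigma-V)\frac{uv}r\,dr=(2\kappa+1)\int\frac{u^2}{r^2}\,dr,$$

$$\int\frac{(\Sigma-E_0)u^2+(\Sigma+E_0)v^2}r\,dr=\int\frac{uv+g(u^2-v^2)}{r^2}\,dr.$$

By the first, the two terms that contain $\nu^2$ combine to $\frac{4\nu^2g}{2\kappa+1}\int uv\,dr/r^2$. By the second, the term in braces integrates to $\int[g^2(3u^2-v^2)+2guv]\,dr/r^2$. Adding these gives Eq. (8).

As a check, take $S=0$ and the Dirac–Coulomb ground state with $j=0$. Eq. (8) gives

$$E_1=\tfrac12m_q^2g^2+\frac{2m_q^2g^4}{2\gamma-1}.$$

This equals the sum of three terms:

- the known low-order recoil term $(m_q^2-E_0^2)/2$ [17];
- the relativistic singlet hyperfine term $-2m_q^2g^4/[\gamma(2\gamma-1)]$;
- the complete sum over negative-energy states, $\frac12\langle B^2V^2\rangle=2g^2I_{uu}=2(1+\gamma)m_q^2g^4/[\gamma(2\gamma-1)]$.
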